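# A short proof of the Tamura–Zagrebnov limit theorems for anisotropic Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamura and Zagrebnov found the microscopic, mesoscopic and macroscopic limit laws of the particle positions of an ideal Bose gas in an exponentially anisotropic slab and in a Casimir beam. We deduce all six theorems from one pointwise formula for the covariance kernel, proved from two elementary bounds on the heat kernel of an interval. The same formula gives the limit laws at the intermediate scales of the slab.

## 1. Previous results and what is new

In anisotropic boxes the ideal Bose gas shows generalised condensation and may have a second critical density. This goes back to van den Berg [1] and to van den Berg, Lewis and Pulé [2]. The point process of a condensed gas in isotropic boxes was constructed by Tamura and Ito [10].

Tamura and Zagrebnov [11] treated two anisotropic geometries, each at three scales. These six limit theorems are their main result, and to my knowledge theirs is the only existing proof. It treats the six cases in turn, using fifteen lemmas and an appendix of eleven asymptotic formulas for lattice sums. Its tools include Grümm's trace-norm convergence theorem, the Feshbach formula, and Riemann–Lebesgue estimates of oscillating sums.

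The proof below makes two simplifications.

1. **Only pointwise limits are needed.** For bounded kernels, the limit law is determined by the limits of the kernel off the diagonal and on it. The jump on the diagonal appears as a deterministic density (Lemma 1).
2. **One computation covers all six cases.** Proposition 3 gives the kernel at every pair of points away from the boundary, in both geometries. Its proof estimates three sums over a single index and uses no cancellation between their terms.

We use no lemma of [11]. We also obtain the full three-dimensional macroscopic law, whose marginals were found in [11], and the intermediate-scale laws of Section 6, which appear to be new.

The ingredients are classical. Lemma 1 is a form of the continuity of the Hilbert–Carleman determinant [9, Ch. 9]. Expanding the Bose kernel in heat kernels is Feynman's cycle expansion, used for anisotropic boxes by Beau [3] and by Beau and Zagrebnov [4]. The latter paper computes the mean density profile and the coherence length of the slab. The lowest transverse modes are also separated from the others in [4] and [11].

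## 2. The model and the theorem

Let $I=[-\frac12,\frac12]$ and $\Lambda=L_1I\times L_2I\times L_3I$, with volume $V$. The two geometries are

$$
\text{slab: } L_1=L_2=Le^{\alpha L},\ L_3=L\quad(\alpha>0),\qquad\qquad \text{beam: } L_1=L^2,\ L_2=L_3=L.
$$

All limits are taken as $L\to\infty$. Let $\lambda=(2\pi\beta\hbar^2/m)^{1/2}$ be the thermal wavelength. The chemical potential lies $\Delta(L)>0$ below the Dirichlet ground-state energy, and we put $\delta=\beta\Delta(L)$. Write

$$
e_k(s)=\sqrt2\sin\pi k(s+\tfrac12),\qquad \chi(s)=\cos\pi s,\qquad P(s,s')=\chi(s)\chi(s'),\qquad \bar x_j=x_j/L_j .
$$

Note that $e_1=\sqrt2\,\chi$. The grand-canonical particle positions form the boson point process $\xi_L$ on $\Lambda$ (see [7, 8]) with kernel

$$
K_L(x,y)=\frac1V\sum_{k\in\mathbb N^3}\frac{\prod_{j=1}^3e_{k_j}(\bar x_j)e_{k_j}(\bar y_j)}{\exp\big(\delta+\frac{\pi\lambda^2}{4}\sum_j(k_j^2-1)/L_j^2\big)-1}.\tag{1}
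$$

That is, for continuous $f\ge0$,

$$
\mathbb E\,e^{-\langle f,\xi_L\rangle}=\operatorname{Det}\big(1+\sqrt{1-e^{-f}}\,K_L\sqrt{1-e^{-f}}\big)^{-1}.\tag{2}
$$

The kernel $K_L$ is continuous and positive semidefinite, and $\xi_L$ has intensity $K_L(x,x)$.

**Hypothesis.** Put $M=\min(L_2^2,1/\delta)$. As in [11], we assume that the following limits exist:

$$
\delta_\infty=\lim\delta\in[0,\infty),\qquad d=\lim V\delta\in(0,\infty],\qquad \kappa_2=\lim\frac{2\log M}{\lambda^2L}.
$$

For the beam, $\kappa_2=0$ automatically. Define

$$
K(x)=\sum_{n\ge1}\frac{e^{-n\delta_\infty}}{(n\lambda^2)^{3/2}}\,e^{-\pi|x|^2/(n\lambda^2)},\qquad \rho=K(0).
$$

Then $K(x-y)$ is the kernel of $G(e^{\delta_\infty}-G)^{-1}$, where $G=e^{\beta\hbar^2\nabla^2/2m}$ on $\mathbb R^3$. The function $K$ is continuous and vanishes at infinity. Finally, set $\kappa_1=8/d$ and

$$
R(s,s')=\begin{cases}\kappa_1P(s,s')&\text{(slab)},\\[4pt] \displaystyle\sum_{k\ge1}\frac{4\,e_k(s)e_k(s')}{d+\pi\lambda^2(k^2-1)/4}&\text{(beam)},\end{cases}\qquad\qquad \kappa=\kappa_2+R(0,0).
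$$

For the slab, $\kappa_1$, $\kappa_2$ and $\kappa=\kappa_1+\kappa_2$ are the constants of [11]. For the beam, $R$ is the kernel $R$ of [11] and $\kappa$ is the constant $\tilde\kappa$. In both cases, $d>0$ says exactly that these constants are finite.

Given a diagonal scaling matrix $W=W_L$ with determinant $w$, define the random measure $\eta_L$ by

$$
\langle f,\eta_L\rangle=\frac1w\sum_{x\in\xi_L}f(W^{-1}x).
$$

In each case below, the boxes $W^{-1}\Lambda$ increase to a closed set $\Omega$.

**Theorem.** *In each of the following cases, $\eta_L$ converges in law for the vague topology on $\Omega$. The limit has the stated Laplace functional, where $0\le f\in C_c(\Omega)$.*

**(a) Microscopic scale.** *For $W=\mathrm{Id}$ and $\Omega=\mathbb R^3$, it is*

$$
\operatorname{Det}(1+K_f)^{-1}\big(1+\kappa\langle h,(1+K_f)^{-1}h\rangle\big)^{-1},
$$

*where $h=\sqrt{1-e^{-f}}$ and $K_f$ has kernel $h(u)K(u-v)h(v)$.*

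**(b) Mesoscopic scale.** *For $W=L\cdot\mathrm{Id}$, it is*

$$
e^{-\rho\int f}\Big(1+\kappa\int f\psi^2\Big)^{-1}.
$$

*For the slab, $\Omega=\mathbb R^2\times I$ and $\psi(u)=\chi(u_3)$. For the beam, $\Omega=\mathbb R\times I^2$ and $\psi(u)=\chi(u_2)\chi(u_3)$.*

**(c) Macroscopic scale.** *For $W=\operatorname{diag}(L_1,L_2,L_3)$ and $\Omega=I^3$, it is*

$$
\exp\Big(-\int\big(\rho+\kappa_2\chi(u_3)^2\big)f(u)\,du\Big)\,\operatorname{Det}\big(1+\sqrt f\,(R\otimes P\otimes P)\sqrt f\big)^{-1}.
$$

**The six theorems of [11].** Part (a) is Theorems 1.6 and 1.19 there; note that $\kappa=0$ when $\delta_\infty>0$. Part (b) is Theorems 1.15 and 1.21.

The other two theorems are marginals of (c). The operator $P$ has rank one, with eigenvalue $\int_I\chi^2=\frac12$. For the slab and $f=f(u_1,u_2)$, part (c) therefore gives Theorem 1.12:

$$
e^{-(\rho+\kappa_2/2)\int_{I^2}f}\Big(1+\frac{\kappa_1}2\int_{I^2}f(u)\,\chi(u_1)^2\chi(u_2)^2\,du\Big)^{-1}.
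$$

For the beam and $f=f(u_1)$, it gives Theorem 1.24:

$$
e^{-\rho\int_If}\operatorname{Det}\big(1+\tfrac14\sqrt f\,R\sqrt f\big)^{-1}.
$$

The factor $\frac14$ is missing from the statement in the arXiv version of [11]. This is a misprint, since the factor appears in the last lemma of the proof there (Lemma 3.10).

**Standard facts used.** Besides elementary operator theory and the method of images, we use the following.

* *Mercer's theorem.* A positive operator with a continuous kernel on a compact box is trace class, and its trace is the integral of the kernel along the diagonal.
* *Convergence of random measures* [6, Ch. 4]. Random measures on $\Omega$ whose mean masses are uniformly bounded on each compact set are tight. If their Laplace functionals also converge for all $0\le f\in C_c(\Omega)$, then they converge in law to the random measure with the limiting functional.

## 3. Two lemmas

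**Lemma 1.** *Let $X$ be a compact box. Let $A_L\ge0$ be operators on $L^2(X)$ with continuous, uniformly bounded kernels $a_L$, and let $A$ have a continuous kernel $a$. Suppose that*

$$
a_L(u,v)\to a(u,v)\ \text{ for a.e. }(u,v),\qquad a_L(u,u)\to a(u,u)+p(u)\ \text{ for a.e. }u.
$$

*Then $\operatorname{Det}(1+A_L)\to e^{\int p}\operatorname{Det}(1+A)$.*

*Proof.* By bounded convergence, $A_L\to A$ in Hilbert–Schmidt norm. Hence $A\ge0$, and by min–max the $j$-th largest eigenvalue $s_j$ of $A_L$ converges to that of $A$. By Mercer's theorem, $\operatorname{Tr}A_L\to\operatorname{Tr}A+\int p$. In particular $s_j\le C/j$. Since $0\le s-\log(1+s)\le s^2$ for $s\ge0$, dominated convergence gives

$$
\operatorname{Tr}A_L-\log\operatorname{Det}(1+A_L)=\sum_j\big(s_j-\log(1+s_j)\big)\longrightarrow\operatorname{Tr}A-\log\operatorname{Det}(1+A).
$$

Subtract this from the limit of the traces. ∎

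For $t>0$ and $x,y\in\ell I$, consider the Dirichlet heat kernel with its ground-state energy subtracted:

$$
q=\frac1\ell\sum_{k\ge1}e^{-\pi t(k^2-1)/(4\ell^2)}\,e_k(x/\ell)\,e_k(y/\ell)=c+r.
$$

Here $c=\frac2\ell P(x/\ell,y/\ell)$ is the term $k=1$, and $r$ is the rest. Put $g_t(x)=t^{-1/2}e^{-\pi x^2/t}$.

**Lemma 2.** *For all $t,\ell>0$ and $x,y\in\ell I$,*

$$
|r|\le2t^{-1/2}e^{-t/\ell^2}.\tag{3}
$$

*If $0<\varepsilon<1$ and $x,y\in(1-\varepsilon)\ell I$, then*

$$
|q-g_t(x-y)|+|r-g_t(x-y)|\le C_\varepsilon/\ell.\tag{4}
$$

*Proof.* By scaling we may take $\ell=1$. For $k\ge2$ we have $k^2-1\ge2+(k-1)^2$. Therefore

$$
|r|\le2e^{-\pi t/2}\int_0^\infty e^{-\pi ts^2/4}\,ds=2t^{-1/2}e^{-\pi t/2},
$$

which gives (3).

Since $|c|\le2$, for (4) it suffices to bound $q-g_t(x-y)$. For $t\ge1$ we have $|q|\le4$ and $g_t\le1$. For $t\le1$, use the method of images:

$$
q=e^{\pi t/4}\sum_{j\in\mathbb Z}(-1)^jg_t\big(x-(-1)^jy+j\big).
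$$

The term $j=0$ differs from $g_t(x-y)$ by $O(\sqrt t)$. For $j\ne0$ the argument has modulus at least $\varepsilon|j|$. Since $g_t(a)\le a^{-2}$, these terms sum to $O(\varepsilon^{-2})$. ∎

## 4. The kernel

For $z\in\mathbb R^3$, put

$$
\theta_L(z)=\frac2{\lambda^2L}\log_+\frac{M}{1+z_1^2+z_2^2},\qquad\text{where }\log_+=\max(\log,0).
$$

**Proposition 3.** *For large $L$, the kernels $K_L$ are uniformly bounded on $\Lambda\times\Lambda$. For each $\varepsilon\in(0,1)$, uniformly in $x,y\in(1-\varepsilon)\Lambda$,*

$$
K_L(x,y)=K(x-y)+\Big[\theta_L(x-y)+R(\bar x_1,\bar y_1)P(\bar x_2,\bar y_2)\Big]P(\bar x_3,\bar y_3)+o(1).\tag{5}
$$

*Proof.* Constants $C$ do not depend on $L,n,x,y$. For $n\ge1$ put $t=n\lambda^2$. Let $q_j,c_j,r_j$ be the quantities of Lemma 2 for $\ell=L_j$ and the points $x_j,y_j$, and let $g^{(j)}=g_t(x_j-y_j)$. Expand the Bose factor in (1) as a geometric series:

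$$
K_L(x,y)=\sum_{n\ge1}e^{-n\delta}q_1q_2q_3=\sum_{n\ge1}e^{-n\delta}\big(q_1q_2r_3+q_1r_2c_3+q_1c_2c_3\big).
$$

We show that each of the three resulting sums is bounded on $\Lambda\times\Lambda$, and that they give the three terms of (5).

For $i\le j$ we have $L_i\ge L_j$, so (3) yields

$$
|q_i|\le2t^{-1/2}(1+\sqrt t/L_j)\le4t^{-1/2}e^{t/(2L_j^2)}.
$$

Using (3) again, we get, everywhere on $\Lambda\times\Lambda$,

$$
|q_1q_2r_3|\le32\,t^{-3/2},\qquad |q_1r_2|\le8\,t^{-1}e^{-t/(2L_2^2)}.\tag{6}
$$

**First sum.** By (6) its terms are dominated by $Cn^{-3/2}$, so it is bounded. By (4), for fixed $n$ the $n$-th term equals $e^{-n\delta_\infty}g^{(1)}g^{(2)}g^{(3)}+o(1)$, uniformly for $x,y\in(1-\varepsilon)\Lambda$. Hence the sum is $K(x-y)+o(1)$, with the same uniformity.

**Second sum.** It equals $\frac2LP(\bar x_3,\bar y_3)\,S$, where $S=\sum_ne^{-n\delta}q_1r_2$. By (6) and the definition of $M$, the $n$-th term of $S$ has modulus at most $Cn^{-1}e^{-n/(CM)}$. So the terms with $n>M$ contribute $O(1)$, and

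$$
|S|\le C(1+\log_+M)\le CL.
$$

This proves boundedness.

Now let $x,y\in(1-\varepsilon)\Lambda$. By (3), (4) and (6),

$$
\big|e^{-n\delta}q_1r_2-g^{(1)}g^{(2)}\big|\le n\delta|q_1r_2|+|q_1-g^{(1)}|\,|r_2|+g^{(1)}|r_2-g^{(2)}|\le C_\varepsilon\Big(\delta+\frac1{L_2\sqrt n}\Big).
$$

Summed over $n\le M$, this error is $O_\varepsilon(M\delta+\sqrt M/L_2)=O_\varepsilon(1)$. With $z=x-y$ and $b=\pi(z_1^2+z_2^2)/\lambda^2$, it follows that

$$
\lambda^2S=\sum_{n\le M}\frac{e^{-b/n}}n+O_\varepsilon(1).
$$

Replace $e^{-b/n}$ by the indicator of $n>b$. Since $e^{-b/n}\le n/b$ and $1-e^{-b/n}\le b/n$, this costs at most $\sum_{n\le b}1/b+\sum_{n>b}b/n^2\le3$. Thus

$$
\lambda^2S=\sum_{b<n\le M}\frac1n+O_\varepsilon(1)=\log_+\frac M{1+z_1^2+z_2^2}+O_\varepsilon(1).
$$

The second sum is therefore $\theta_L(x-y)P(\bar x_3,\bar y_3)+O_\varepsilon(1/L)$.

**Third sum.** Summing the geometric series in $n$ gives exactly

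$$
P(\bar x_2,\bar y_2)P(\bar x_3,\bar y_3)\sum_{k\ge1}4\,\omega_k\,e_k(\bar x_1)e_k(\bar y_1),
$$

where

$$
\omega_k=\frac1{V(e^{E_k}-1)},\qquad VE_k=V\delta+\frac{\pi\lambda^2}4(k^2-1)\frac V{L_1^2}.
$$

The ratio $V/L_1^2$ equals $L$ for the slab and $1$ for the beam. Since $d>0$, we have $\omega_k\le1/(VE_k)\le C/k^2$, so this sum is bounded. The inequality $0\le E^{-1}-(e^E-1)^{-1}\le1$ shows that $\omega_k$ has the same limit as $1/(VE_k)$. For the slab this limit is $1/d$ if $k=1$ and $0$ otherwise. For the beam it is $(d+\pi\lambda^2(k^2-1)/4)^{-1}$. By dominated convergence, the series in $k$ equals $R(\bar x_1,\bar y_1)+o(1)$ uniformly. ∎

## 5. Proof of the theorem

The intensity of $\eta_L$ is $K_L(Wu,Wu)$, which is uniformly bounded. So the measures $\eta_L$ are tight, and it remains to compute the limit of their Laplace functionals.

Fix $0\le f\in C_c(\Omega)$ and a compact box $X\subset\Omega$ containing its support. For large $L$ we have $WX\subset\Lambda$. By (2) and the substitution $x=Wu$,

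$$
\mathbb E\,e^{-\langle f,\eta_L\rangle}=\operatorname{Det}(1+A_L)^{-1},
$$

where $A_L\ge0$ acts on $L^2(X)$ with kernel

$$
\sqrt{f_L(u)}\,K_L(Wu,Wv)\sqrt{f_L(v)},\qquad f_L=w(1-e^{-f/w})\le f.
$$

Here $f_L\to F$, where $F=1-e^{-f}$ if $w=1$ and $F=f$ if $w\to\infty$.

Suppose that $K_L(Wu,Wv)\to H(u,v)$ a.e., with $H$ continuous, and that $K_L(Wu,Wu)\to H(u,u)+p(u)$ a.e. Then Lemma 1 gives

$$
\mathbb E\,e^{-\langle f,\eta_L\rangle}\longrightarrow e^{-\int pF}\operatorname{Det}\big(1+\sqrt F\,H\sqrt F\big)^{-1}.\tag{7}
$$

We read off $H$ and $p$ from (5). Fix $u,v$ in the interior of $\Omega$. Then $x=Wu$ and $y=Wv$ lie in $(1-\varepsilon)\Lambda$ for some $\varepsilon>0$ and all large $L$. Note that $\theta_L(z)\to\kappa_2$ whenever $|z|=O(L)$.

**(a)** Here $\bar x,\bar y\to0$, so

$$
H(u,v)=K(u-v)+\kappa,\qquad p=0.
$$

The operator in (7) is $K_f+\kappa\,h\langle h,\cdot\rangle$. The determinant formula for a rank-one perturbation gives (a).

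**(b)** Here $\bar x_j=u_j$ in the directions with $L_j=L$, and $\bar x_j\to0$ in the others; likewise for $\bar y$. The term $K(L(u-v))$ tends to $0$ for $u\ne v$ and equals $\rho$ for $u=v$. Hence

$$
H(u,v)=\kappa\,\psi(u)\psi(v),\qquad p=\rho,
$$

where for the beam we used $\kappa_2=0$. Since $H$ has rank at most one, (7) gives (b).

**(c)** Here $\bar x=u$ and $\bar y=v$. If $u_2\ne v_2$, then $K(x-y)\to0$. Also $\theta_L(x-y)=O(1/L)$, because $M\le L_2^2$ and $|x_2-y_2|=L_2|u_2-v_2|$. For $u=v$ these two terms tend to $\rho$ and $\kappa_2$. Hence

$$
H=R\otimes P\otimes P,\qquad p(u)=\rho+\kappa_2\chi(u_3)^2,
$$

and (7) is (c). ∎

## 6. Intermediate scales in the slab

**Corollary.** *For the slab, let $0<\gamma<\alpha$ and $W=\operatorname{diag}(Le^{\gamma L},Le^{\gamma L},L)$. Put $\sigma=\min(\kappa_2,4\gamma/\lambda^2)$. Then $\eta_L$ converges in law on $\mathbb R^2\times I$ to the random measure with density*

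$$
\rho+\big(\sigma+(\kappa-\sigma)T\big)\cos^2\pi u_3,
$$

*where $T$ is an exponential random variable of mean $1$.*

*Proof.* The only change from case (b) is that $\theta_L(W(u-v))\to\kappa_2-\sigma$ when $(u_1,u_2)\ne(v_1,v_2)$, while still $\theta_L(0)\to\kappa_2$. So (7) holds with $H(u,v)=(\kappa-\sigma)\psi(u)\psi(v)$ and $p=\rho+\sigma\psi^2$. Its right side is

$$
e^{-\int(\rho+\sigma\psi^2)f}\Big(1+(\kappa-\sigma)\int f\psi^2\Big)^{-1},
$$

which is the Laplace functional of the stated measure. ∎

Thus the deterministic part of the quasi-condensate $\kappa_2$ grows linearly in $\gamma$. The whole quasi-condensate is deterministic once $\gamma\ge\lambda^2\kappa_2/4$, which is the exponential rate of the coherence length found in [4].

Each limit law above is unique in the sense needed for comparison with [11], since a Laplace functional determines the law of a random measure [5, 6].

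## References

1. M. van den Berg, *On condensation in the free-boson gas and the spectrum of the Laplacian*, J. Stat. Phys. **31** (1983), 623–637.
2. M. van den Berg, J. T. Lewis and J. V. Pulé, *A general theory of Bose–Einstein condensation*, Helv. Phys. Acta **59** (1986).
3. M. Beau, *Scaling approach to existence of long cycles in Casimir boxes*, J. Phys. A **42** (2009), 235204; arXiv:0810.4001.
4. M. Beau and V. A. Zagrebnov, *The second critical density and anisotropic generalised condensation*, Condens. Matter Phys. **13** (2010), 23003; see also arXiv:1002.1242.
5. D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Springer, 1988.
6. O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.
7. O. Macchi, *The coincidence approach to stochastic point processes*, Adv. Appl. Probab. **7** (1975), 83–122.
8. T. Shirai and Y. Takahashi, *Random point fields associated with certain Fredholm determinants I: fermion, Poisson and boson point processes*, J. Funct. Anal. **205** (2003), 414–463.
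9. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.
10. H. Tamura and K. R. Ito, *A random point field related to Bose–Einstein condensation*, J. Funct. Anal. **243** (2007), 207–231.
11. H. Tamura and V. A. Zagrebnov, *Random point field approach to analysis of anisotropic Bose–Einstein condensations*, arXiv:1207.1953 (2012). Theorem and lemma numbers refer to this version.
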